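\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Dimension of exceptional minimal sets on the circle:\\ A proof by counting gaps}
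\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of He, Jiao and Xu on Cantor minimal sets of finitely generated groups of real-analytic circle diffeomorphisms. For such a set:
\begin{enumerate}[(1)]
\item The upper box, lower box and Hausdorff dimensions agree;
\item Their common value is the dynamical critical exponent of the group;
\item This value is neither $0$ nor $1$;
\item It exceeds $k/(k+1)$ if the set contains a fixed point of multiplicity $k+1\geq2$.
\end{enumerate}
The proof counts the complementary intervals of the set. It uses no random walks, conformal measures or hyperbolic groups. It quotes only Hector's lemma and property $(\Lambda\star)$ of Deroin--Kleptsyn--Navas, both of which are also prerequisites of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and the main theorem}

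The limit set of a finitely generated, nonelementary Fuchsian group of the second kind is a Cantor set whose size is well understood. By work of Beardon \cite{Be68,Be71}, Patterson \cite{Pa76}, Sullivan \cite{Su84} and Stratmann--Urba\'nski \cite{SU96}, its box and Hausdorff dimensions equal the critical exponent of the group. This number lies in $]0,1[$, and in $]1/2,1[$ when there is a cusp.

The same questions make sense for a subgroup $G$ of $\Diff^\omega_+(\Sone)$, the group of real-analytic circle diffeomorphisms that preserve orientation. The limit set is replaced by an \emph{exceptional minimal set}: a $G$-invariant Cantor set $\Lambda$ in which every orbit is dense. For finitely generated $G$, Deroin, Kleptsyn and Navas \cite{DKN18} proved that $\Lambda$ is Lebesgue null. He, Jiao and Xu \cite{HJX2} then computed its dimension in terms of the following quantity.

\begin{definition}[\cite{HJX2}]\label{def:delta}
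The \emph{dynamical critical exponent} of $G$ is
\[
\delta(G)=\lim_{\ve\to0^+}\limsup_{n\to\infty}\frac1n\log\#\{g\in G:\exists x\in\Lambda,\ g'|_{B(x,\ve)}\geq e^{-n}\}.
\]
\end{definition}

The \emph{multiplicity} of a fixed point of $f\neq\Id$ is the order to which $f(x)-x$ vanishes there. Fixed points of multiplicity at least $2$ are called \emph{parabolic}. Our purpose is to give a simpler proof of the main theorem of \cite{HJX2}, which reads as follows.

\begin{maintheorem}[He--Jiao--Xu]
Suppose that $G\subset\Diff^\omega_+(\Sone)$ is a finitely generated group and that $\Lambda$ is an exceptional minimal set for $G$.
\begin{enumerate}[(1)]
\item The set $\Lambda$ has a box dimension, and $\dimB\Lambda=\dimH\Lambda$.
\item This common value is $\delta(G)$.
\item One has $0<\dimH\Lambda<1$.
\item If a point of $\Lambda$ is a parabolic fixed point of multiplicity $k+1$ for some element of $G$, then $\delta(G)=\dimH\Lambda>k/(k+1)$. Moreover, a single constant bounds the multiplicities of all fixed points in $\Sone$ of all nontrivial elements of $G$.
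\end{enumerate}
\end{maintheorem}

\subsection{Behind the proof}

\paragraph{The original argument.}
In \cite{HJX2}, the inequality $\delta(G)\leq\dimH\Lambda$ comes from stationary measures of large dimension. Their construction uses the dimension formula of the companion paper \cite{HJX1}, local discreteness, Ghys's theorem that $G$ is virtually free \cite{Gh87}, and an appendix with Yang on free semigroups in hyperbolic groups. Part (1) and the inequality $\dimH\Lambda<1$ come from an atomless conformal measure. It is built after a smooth modification of the action of a finite index subgroup, and is then estimated at every scale. None of these steps is needed below, and we use no result of \cite{HJX1,HJX2}.

\paragraph{Markov systems.}
Related dimension results were proved by Urba\'nski \cite{Ur96} for parabolic Cantor sets and by Gelfert--Rams \cite{GR09} for expansive Markov systems. They also rely on conformal measures, and they concern a Markov map rather than a count of group elements. We do not use a Markov partition.

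\paragraph{Quoted results.}
We take two published theorems as given: Hector's lemma on stabilizers (Theorem~\ref{thm:Hector}) and the deep theorem of \cite{DKN18} that $G$ has property $(\Lambda\star)$ (Theorem~\ref{thm:DKN}). Both are qualitative statements about fixed points, and both are among the preliminaries quoted in \cite{HJX2}.

\subsection{Key ingredients}

A \emph{gap} is a connected component of $\Sone\setminus\Lambda$. Throughout the paper we write
\[
N(r)=\#\{\text{gaps of length at least }r\},\qquad d=\min\{\dimH\Lambda,\ \delta(G)\}.
\]
We show that $N(r)=O(r^{-d})$, and that $N$ controls both $\delta(G)$ and the upper box dimension from above. All the exponents are then equal to $d$.

\paragraph{A forest of gaps.}
An element whose derivative is at least $r$ on an arc meeting $\Lambda$ sends two chosen gaps in that arc to gaps of length at least a constant times $r$. We view the element as an edge joining these two images. Up to finite index, the resulting graph is a union of Bass--Serre trees \cite{Se80}, so it has no more edges than vertices (Proposition~\ref{prop:forest}). This is the main new observation, and it replaces the stationary measures.

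\paragraph{A packing inequality.}
Disjoint images of an arc can be moved back into that arc, where they form an iterated function system. Such a system bounds both $\dimH\Lambda$ and $\delta(G)$ from below. This gives a uniform estimate at the exponent $d$ itself (Proposition~\ref{prop:packing}), which replaces the conformal measure. The idea is the implicit method of McLaughlin \cite{Mc87} and Falconer \cite{Fa89}. Similar subsystems appear in \cite[Section 4.2]{HJX2}, and the way they give the strict inequality in (4) is a form of Beardon's argument \cite{Be68}; compare \cite[Section 3.2]{HJX2}.

\paragraph{Expansion.}
We magnify gaps by the expansion strategy of Sullivan and Deroin--Kleptsyn--Navas \cite{DKN09}, which \cite{HJX2} also uses. Following Mauldin--Urba\'nski \cite{MU00}, we treat a whole passage near a parabolic point as one step. The inequality $\dimH\Lambda<1$ then follows from the continuity of a series in its exponent, as for infinite iterated function systems \cite{MU96}.

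\subsection*{Organization.}
Section~\ref{sec:prelim} states the two quoted theorems and sets up the expansion. Section~\ref{sec:exponent} proves the two counting estimates. Section~\ref{sec:dimension} deduces that $N(r)=O(r^{-d})$ and that $\dimH\Lambda<1$. Section~\ref{sec:proof} concludes.

\subsection*{Notation and conventions.}
From now on $G$ and $\Lambda$ are as in the Main Theorem. The circle is $\mathbb R/\mathbb Z$, and $|I|$ is the length of an arc $I$. The group $G$ permutes the gaps, and the stabilizer of a gap is the stabilizer of its left endpoint.

A \emph{window} is a closed arc $I\neq\Sone$ whose interior meets $\Lambda$. Every window contains infinitely many gaps. For $g\in G$ we put
\[
\gamma_I(g)=\min_I g',\qquad \|g\|_I=\max_I g'.
\]
We write $X\ll Y$ if $X\leq CY$ for a constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Real-analytic actions on the circle}

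\begin{theorem}[Hector; see \cite{Na06} for a proof]\label{thm:Hector}
The stabilizer in $G$ of any point of $\Sone$ is trivial or infinite cyclic.
\end{theorem}

\begin{theorem}[{Property $(\Lambda\star)$, \cite[Main Theorem]{DKN18}}]\label{thm:DKN}
If $p\in\Lambda$ and $g'(p)\leq1$ for all $g\in G$, then some nontrivial element of $G$ fixes $p$.
\end{theorem}

We will also use an elementary fact. If $f\in G\setminus\{\Id\}$ has a fixed point, then its set of fixed points $\Fix(f)$ is finite, and every nonzero power of $f$ has the same fixed points as $f$, with the same multiplicities.

\subsection{Distortion near a parabolic point}

Let $p$ be a fixed point of $f\in G$ of multiplicity $k+1\geq2$. Choose one side of $p$, and use the distance to $p$ as a coordinate on that side. After possibly replacing $f$ by $f^{-1}$, there are $a,b>0$ such that
\begin{equation}\label{eq:normal}
f(x)=x-ax^{k+1}+O(x^{k+2})\quad\text{and}\quad 0<f(x)<x\quad\text{for }x\in{]0,b]}.
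\end{equation}
The following estimate is classical.

\begin{lemma}\label{lem:parabolic}
Let $D\subset{]0,b]}$ be a compact interval. Uniformly on $D$ and in $m\geq1$,
\[
(f^m)'\asymp m^{-(k+1)/k}\qquad\text{and}\qquad |(\log (f^m)')'|\ll1.
\]
\end{lemma}

\begin{proof}
The sequence $x_m=f^m(b)$ decreases to $0$, and $x_{m+1}^{-k}-x_m^{-k}\to ka$ by \eqref{eq:normal}. Hence $x_m\asymp m^{-1/k}$ and $x_m-x_{m+1}\asymp m^{-(k+1)/k}$. Enlarge $D$ so that $D=[x_q,x_0]$ for some $q\geq1$. Then $|f^mD|\asymp m^{-(k+1)/k}$.

Let $M=\max|(\log f')'|$. The oscillation of $\log(f^m)'$ on $D$ is at most $M\sum_{j\geq0}|f^jD|<\infty$, so $(f^m)'\asymp|f^mD|$ on $D$. This is the first estimate. The second follows from it, since $|(\log(f^m)')'|\leq M\sum_{j<m}(f^j)'$.
\end{proof}

\subsection{The expansion strategy}

We first define one step of the expansion. It is convenient to record the contracting inverse of the expanding map.

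\begin{lemma}\label{lem:step}
There are a finite set $E\subset\Lambda$, constants $\ve\in{]0,1/2[}$, $\lambda,\sigma\in{]0,1[}$ and $L\geq1$, a function $w:G\to[0,1]$, and elements $\vp_z\in G$ indexed by $z\in\Lambda\setminus E$, such that the following hold with $Tz=\vp_z^{-1}(z)$:
\begin{enumerate}[(a)]
\item $\vp_z'\leq\lambda$ and $|(\log\vp_z')'|\leq L$ on $B(Tz,\ve)$;
\item $\vp_z'(Tz)\leq w(\vp_z)$, and $\sum_{g\in G}w(g)^\sigma<\infty$;
\item if $z$ is an endpoint of a gap $J$, then $|J|\leq L\vp_z'(Tz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to construct such data for the points $z\neq p$ of $\Lambda$ that lie near a given $p\in\Lambda$ and on a given side of it. Indeed, finitely many of the resulting neighborhoods cover $\Lambda$. We let $E$ consist of the corresponding points $p$ and assign every other point of $\Lambda$ to one neighborhood containing it. We then take the least $\ve$, the greatest $\lambda,\sigma,L$, and the pointwise maximum of the functions $w$.

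If $h'(p)>1$ for some $h\in G$, take $\vp_z=h^{-1}$ for all $z$ near $p$, and let $w$ be the indicator function of $\{h^{-1}\}$. Then (a) holds by continuity, (b) is clear, and (c) holds for large $L$ because $|J|\leq1$.

Otherwise, Theorem~\ref{thm:DKN} gives $f\neq\Id$ fixing $p$. Neither $f$ nor $f^{-1}$ expands at $p$, so $p$ is parabolic and we may assume \eqref{eq:normal} on the given side. Put
\[
D=[f^3(b),b],\qquad D_0={]f^2(b),f(b)]}.
\]
By Lemma~\ref{lem:parabolic} there is $m_0\geq1$ with $(f^m)'\leq1/2$ on $D$ for all $m\geq m_0$. The intervals $f^mD_0$, $m\geq m_0$, partition $]0,f^{m_0+1}(b)]$. For $z\in\Lambda\cap f^mD_0$ take $\vp_z=f^m$.

Then $Tz\in D_0$, so $B(Tz,\ve)\subset D$ for a small fixed $\ve$, and Lemma~\ref{lem:parabolic} gives (a). It also gives (b) for any $\sigma\in{]k/(k+1),1[}$, with $w(f^m)=\max_D(f^m)'$ for $m\geq m_0$ and $w=0$ elsewhere. Finally, the points $f^{\pm1}(Tz)$ belong to $\Lambda\cap D$ and lie on opposite sides of $Tz$. A gap with endpoint $z$ is therefore contained in $f^mD$, and $|f^mD|\ll(f^m)'(Tz)$. This proves (c).
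\end{proof}

Decrease $\ve$ so that every gap with an endpoint in $E$ has length at least $\ve$. Fix a finite family $\cI$ of windows of length less than $\ve$ that covers $\Lambda$.

For $z\in\Lambda$ put $g_{0,z}=\Id$. As long as $z,Tz,\dots,T^{n-1}z\notin E$, put
\[
g_{n,z}=\vp_z\circ\vp_{Tz}\circ\dots\circ\vp_{T^{n-1}z},
\]
which sends $T^nz$ to $z$. By (a), each $\vp_y$ maps $B(Ty,\ve)$ into $B(y,\ve)$. The chain rule then gives $g_{n,z}'\leq\lambda^n$ and $|(\log g_{n,z}')'|\leq L\sum_{j<n}\lambda^j$ on $B(T^nz,\ve)$. With $K=e^{L/(1-\lambda)}$, we obtain
\begin{equation}\label{eq:distortion}
g_{n,z}'(x)\leq\lambda^n\quad\text{and}\quad g_{n,z}'(x)\leq Kg_{n,z}'(y)\qquad\text{for all }x,y\in B(T^nz,\ve).
\end{equation}

\begin{lemma}\label{lem:gap}
There is $C_0\geq1$ with the following property. For every gap $J$ there are $g\in G$ and $I\in\cI$ such that $|g^{-1}J|\geq\ve$, the arc $gI$ contains the left endpoint of $J$, and
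\[
C_0^{-1}|J|\leq g'\leq C_0|J|\quad\text{on }I.
\]
\end{lemma}

\begin{proof}
Let $z$ be the left endpoint of $J$, and let $J_n=g_{n,z}^{-1}J$, the gap with left endpoint $T^nz$. If $|J_n|<\ve$, then $T^nz\notin E$, so $J_{n+1}$ is defined; moreover $|J|\leq\lambda^n$ by \eqref{eq:distortion}. Hence there is a first $n$ with $|J_n|\geq\ve$. Put $g=g_{n,z}$ and $x=T^nz$.

Since $J$ contains $g(]x,x+\ve[)$, we have $|J|\geq\ve g'(x)/K$. In the other direction, $|J|\leq1=g'(x)$ if $n=0$. If $n\geq1$, put $y=T^{n-1}z$. Then $J_{n-1}\subset B(y,\ve)$, so \eqref{eq:distortion} and Lemma~\ref{lem:step}(c) give
\[
|J|\leq Kg_{n-1,z}'(y)\,|J_{n-1}|\leq KL\,g_{n-1,z}'(y)\,\vp_y'(x)=KL\,g'(x).
\]
Any $I\in\cI$ containing $x$ lies in $B(x,\ve)$, and has the required properties by \eqref{eq:distortion}.
\end{proof}

\section{The dynamical critical exponent}\label{sec:exponent}

The upper limit in Definition~\ref{def:delta} can only increase as the radius decreases. Every window contains a ball centered in $\Lambda$. Conversely, if finitely many windows of length less than $\rho$ cover $\Lambda$, then every ball of radius $\rho$ centered in $\Lambda$ contains one of them. Hence
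\begin{equation}\label{eq:delta}
\delta(G)=\sup_{I\text{ window}}\ \limsup_{n\to\infty}\frac1n\log\#\{g\in G:\gamma_I(g)\geq e^{-n}\}.
\end{equation}

\subsection{Upper bound: a forest of gaps}

\begin{proposition}\label{prop:forest}
For every window $I$ there is $C\geq1$ such that
\[
\#\{g\in G:\gamma_I(g)\geq r\}\leq C\,N(r/C)\qquad\text{for all }r>0.
\]
In particular, $\sum_{g\in G}\gamma_I(g)<\infty$.
\end{proposition}

\begin{proof}
The last assertion follows from the first by integrating in $r$, because $\int_0^\infty N(r)\,dr$ is the total length of the gaps.

If $J\subset I$ is a gap and $\gamma_I(g)\geq r$, then $gJ$ is a gap of length at least $r|J|$. If some such $J$ has trivial stabilizer, then $g\mapsto gJ$ is injective and we are done. By Theorem~\ref{thm:Hector}, we may therefore assume that all gaps in $I$ have infinite cyclic stabilizers.

Choose a gap $J_1\subset I$, with stabilizer $\langle f_1\rangle$. As $\Fix(f_1)$ is finite, we can choose a gap $J_2\subset I$ whose left endpoint is not fixed by $f_1$. Let $\langle f_2\rangle$ be its stabilizer, so that $\Fix(f_1)\neq\Fix(f_2)$. These two sets are in fact disjoint. Otherwise, by Theorem~\ref{thm:Hector}, $f_1$ and $f_2$ would be nonzero powers of one element having a fixed point, and the two sets would be equal.

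Take disjoint open neighborhoods $U_1,U_2$ of $\Fix(f_1),\Fix(f_2)$. There is $q\geq1$ such that $f_i^m(\Sone\setminus U_i)\subset U_i$ for $i=1,2$ and all $|m|\geq q$. By the ping-pong lemma, the groups $H_i=\langle f_i^q\rangle$ generate their free product.

Consider the graph with vertex set $G/H_1\sqcup G/H_2$ and, for each $g\in G$, one edge joining $gH_1$ to $gH_2$. Suppose that distinct edges $g_1,\dots,g_\ell$, with $\ell\geq2$, form a cycle, and put $g_{\ell+1}=g_1$. Then the elements $g_j^{-1}g_{j+1}$ are nontrivial, lie alternately in $H_1$ and $H_2$, and have product $\Id$. This is impossible in a free product, so the graph is a forest.

Let $c=\min\{|J_1|,|J_2|\}$. Each map $gH_i\mapsto gJ_i$ is $q$-to-one onto its image. Hence the edges $g$ with $\gamma_I(g)\geq r$ have all their ends in a set of at most $2qN(cr)$ vertices. A forest has no more edges than vertices, so there are at most $2qN(cr)$ such elements $g$.
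\end{proof}

\subsection{Lower bound: a packing inequality}

Recall that $d=\min\{\dimH\Lambda,\delta(G)\}\in[0,1]$.

\begin{proposition}\label{prop:packing}
For every window $I$ there is a constant $C$ such that, for every $A\subset G$ for which the arcs $gI$, $g\in A$, are pairwise disjoint,
\[
\sum_{g\in A}\gamma_I(g)^d\leq C.
\]
\end{proposition}

\begin{proof}
We may assume that $A$ is finite. Note that $\gamma_I(g)\leq|gI|/|I|$.

\medskip\noindent\textbf{Step 1:} If $gI\subset I$ for all $g\in A$, then the sum is at most $1$.

This is clear if $\#A\leq1$. Otherwise the numbers $a_g=\gamma_I(g)$ are less than $1$, and $\sum_{g\in A}a_g^t=1$ for some $t>0$. We must show that $t\leq d$. View $I$ as an interval of $\mathbb R$, and let $\Delta>0$ be the least distance between two of the intervals $gI$.

Give a word $u=g_1\cdots g_n$ in the alphabet $A$ the weight $a_u=a_{g_1}\cdots a_{g_n}$, so that $\gamma_I(u)\geq a_u$. For $0<r<1$, let $W_r$ be the set of words of weight at most $r$ whose proper prefixes all have weight greater than $r$. Equip $A^{\mathbb N}$ with the product measure in which the letter $g$ has probability $a_g^t$. We make two observations.
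\begin{enumerate}[(i)]
\item The cylinders of the words in $W_r$ partition $A^{\mathbb N}$, and each has measure at most $r^t$.
\item For distinct $u,u'\in W_r$, the intervals $uI$ and $u'I$ are more than $\Delta r$ apart. Indeed, $u$ and $u'$ begin with $vg$ and $vh$ respectively, where $g\neq h$ are letters and $a_v>r$.
\end{enumerate}
Thus $W_r$ provides at least $r^{-t}$ distinct elements $u$ of $G$, and they satisfy $\gamma_I(u)\geq r\min_g a_g$. By \eqref{eq:delta}, $\delta(G)\geq t$.

For $\omega=(g_1,g_2,\dots)\in A^{\mathbb N}$, choose a point $\pi(\omega)$ in the decreasing intersection of the compact sets $g_1\cdots g_n(\Lambda\cap I)$. If $V$ is an interval of length $\Delta r$, then $\pi^{-1}(V)$ lies in a single cylinder of $W_r$ by (ii). By (i), every countable cover of $\Lambda\cap I$ by intervals $V_j$ with $0<|V_j|<\Delta$ therefore satisfies $\sum_j(|V_j|/\Delta)^t\geq1$. Hence $\dimH\Lambda\geq t$, and so $t\leq d$.

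\medskip\noindent\textbf{Step 2:} The general case.

By minimality and compactness, there is a finite set $F\subset G$ such that the interiors of the arcs $f^{-1}I$, $f\in F$, cover $\Lambda$. Choose $\eta>0$ so that every arc of length less than $\eta$ that meets $\Lambda$ lies in one of them.

At most $1/\eta$ elements $g\in A$ have $|gI|\geq\eta$, and each contributes at most $|I|^{-d}$ to the sum. Every other $g\in A$ satisfies $fgI\subset I$ for some $f\in F$. For each fixed $f$, Step 1 applies to these elements $fg$, and $\gamma_I(fg)\geq\gamma_I(g)\min f'$. We may thus take
\[
C=\eta^{-1}|I|^{-d}+\sum_{f\in F}(\min f')^{-d}.\qedhere
\]
\end{proof}

\subsection{Parabolic elements}

\begin{corollary}\label{cor:parabolic}
If $p\in\Lambda$ is a fixed point of $f\in G$ of multiplicity $k+1\geq2$, then $d>k/(k+1)$.
\end{corollary}

\begin{proof}
Choose a side of $p$ from which $\Lambda$ accumulates at $p$, and arrange \eqref{eq:normal} there. Take a window $I\subset{]0,b]}$ so short that $fI\cap I=\varnothing$. The intervals $f^mI$, $m\geq1$, are then pairwise disjoint. By Proposition~\ref{prop:packing} and Lemma~\ref{lem:parabolic}, the series $\sum_m m^{-d(k+1)/k}$ converges.
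\end{proof}

\section{The dimension of the minimal set}\label{sec:dimension}

\subsection{Counting gaps}

\begin{proposition}\label{prop:count}
We have $d>0$, and $N(r)\ll r^{-d}$ for all $r>0$.
\end{proposition}

\begin{proof}
For each gap $J$, choose $g$ and $I$ as in Lemma~\ref{lem:gap} and put $\widehat J=gI$. This arc contains the left endpoint of $J$ and has length at most $C_0|J|$. Applying Proposition~\ref{prop:packing} to each $I\in\cI$ gives a constant $C_1$ such that, for any family $\cJ$ of gaps,
\begin{equation}\label{eq:gappacking}
\sum_{J\in\cJ}|J|^d\leq C_1\quad\text{if the arcs $\widehat J$, $J\in\cJ$, are pairwise disjoint.}
\end{equation}
Such a family can have any finite cardinality: take distinct points of $\Lambda$, and one gap in a very small neighborhood of each. Hence $d>0$.

Now consider the gaps with $r\leq|J|<2r$. Their left endpoints are at least $r$ apart. If two of the arcs $\widehat J$ meet, the corresponding endpoints are at most $4C_0r$ apart. So each arc meets at most $8C_0$ others, and a greedy coloring splits these gaps into at most $8C_0+1$ families to which \eqref{eq:gappacking} applies. Their number is therefore at most $(8C_0+1)C_1r^{-d}$. Since $d>0$, summing over the scales $r,2r,4r,\dots$ gives the result.
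\end{proof}

\subsection{Strict upper bound for the Hausdorff dimension}

\begin{proposition}\label{prop:lessthanone}
We have $\dimH\Lambda<1$.
\end{proposition}

\begin{proof}
The orbit $GE$ is countable, and $g_{n,z}$ is defined for all $n$ when $z\in\Lambda\setminus GE$. Let $\cB_n$ be the set of pairs $(g,I)\in G\times\cI$ such that $g=g_{n,z}$ and $T^nz\in I$ for some such $z$. Then
\begin{equation}\label{eq:cover}
\Lambda\setminus GE\subset\bigcup_{(g,I)\in\cB_n}g(\Lambda\cap I).
\end{equation}
Put $Z_n(s)=\sum_{(g,I)\in\cB_n}\|g\|_I^s$. By \eqref{eq:distortion},
\[
Z_n(1)\leq\sum_{I\in\cI}\sum_{g\in G}\min\{\lambda^n,K\gamma_I(g)\}.
\]
The right-hand side tends to $0$ by Proposition~\ref{prop:forest} and dominated convergence. Fix $n\geq1$ with $Z_n(1)<1$.

If $(g,I)\in\cB_n$, then \eqref{eq:distortion} and Lemma~\ref{lem:step}(b) give a factorization $g=h_1\cdots h_n$ with $\|g\|_I\leq Kw(h_1)\cdots w(h_n)$. Hence
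\[
Z_n(\sigma)\leq\#\cI\cdot K^\sigma\Bigl(\sum_{h\in G}w(h)^\sigma\Bigr)^n<\infty.
\]
As $\|g\|_I\leq1$ for all these pairs, $Z_n$ is continuous on $[\sigma,1]$. So $Z_n(s)<1$ for some $s\in{]\sigma,1[}$.

Let $\cH^s_\infty(X)$ be the Hausdorff content of $X\subset\Sone$, that is, the infimum of $\sum_j(\operatorname{diam}V_j)^s$ over all countable covers $(V_j)$ of $X$. It is finite and countably subadditive, and it vanishes on countable sets. Since $g$ is $\|g\|_I$-Lipschitz on $I$, the inclusion \eqref{eq:cover} gives
\[
\cH^s_\infty(\Lambda)\leq Z_n(s)\,\cH^s_\infty(\Lambda).
\]
Thus $\cH^s_\infty(\Lambda)=0$, and $\dimH\Lambda\leq s<1$.
\end{proof}

\section{Proof of the main theorem and further remarks}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Propositions~\ref{prop:count} and~\ref{prop:lessthanone} give $0<d\leq\dimH\Lambda<1$, which is (3). In particular $\Lambda$ is Lebesgue null, so its $r$-neighborhood has measure
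\[
\sum_{J\text{ gap}}\min\{|J|,2r\}=\int_0^{2r}N(t)\,dt\ll r^{1-d}.
\]
A maximal family of disjoint balls of radius $r$ centered in $\Lambda$ therefore has $O(r^{-d})$ members. The doubled balls cover $\Lambda$. Hence
\[
d\leq\dimH\Lambda\leq\underline{\dim}_{\mathrm B}\Lambda\leq\overline{\dim}_{\mathrm B}\Lambda\leq d,
\]
which proves (1).

For every window $I$, Propositions~\ref{prop:forest} and~\ref{prop:count} give
\begin{equation}\label{eq:orbitcount}
\#\{g\in G:\gamma_I(g)\geq r\}\ll r^{-d},
\end{equation}
with a constant depending on $I$. By \eqref{eq:delta}, $\delta(G)\leq d$. Thus $\delta(G)=d$, which proves (2).

The inequality in (4) is now Corollary~\ref{cor:parabolic}. It bounds the multiplicities of fixed points in $\Lambda$ by $1/(1-d)$. Suppose finally that $g\neq\Id$ fixes a point of a gap $J$, so that $gJ=J$. Conjugation preserves multiplicities, so by Lemma~\ref{lem:gap} we may assume that $J$ is one of the finitely many gaps of length at least $\ve$. By Theorem~\ref{thm:Hector}, $g$ is a nonzero power of a chosen generator $f_J$ of the stabilizer of $J$. It therefore has the same fixed points and multiplicities as $f_J$. There are finitely many maps $f_J$, each with finitely many fixed points, so the multiplicities are uniformly bounded.
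\end{proof}

\begin{remark}
The bounds on $N(r)$, on the covering numbers of $\Lambda$ and in \eqref{eq:orbitcount} are all $O(r^{-\delta(G)})$, with no loss in the exponent.
\end{remark}

\begin{remark}
Finite generation enters only through the two quoted theorems. The finiteness of multiplicities is what allows $\sigma<1$ in Lemma~\ref{lem:step}, and hence gives Proposition~\ref{prop:lessthanone}. This agrees with the $C^\infty$ example in \cite{HJX2}, where a fixed point of infinite multiplicity produces an exceptional minimal set of dimension $1$.
\end{remark}

\noindent{\small\textbf{Further attribution.} The passage from gap lengths to dimension in Section~\ref{sec:proof} is classical. It goes back to A.~S. Besicovitch and S.~J. Taylor, On the complementary intervals of a linear closed set of zero Lebesgue measure, \emph{J. London Math. Soc.}, 29:449--459, 1954. Step 1 of Proposition~\ref{prop:packing} is the standard Moran--Hutchinson stopping argument.}

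\end{document}
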